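\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Su}{\mathsf S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Long bispindles in strong digraphs of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The \emph{subdivision number} $\Su(H)$ of a digraph $H$ is the least $c$ such that every strongly connected digraph of chromatic number at least $c$ contains a subdivision of $H$. We prove that $\Su(B)\le 20k$ for every $(2+1)$-bispindle $B$ whose three paths have length at most $k$. This confirms a conjecture of Cohen, Havet, Lochet and Lopes, with a bound of optimal order. We then obtain a dichotomy for all strongly connected digraphs $H$ with $n\ge2$ vertices: either $H$ is a directed cycle or a $(2+1)$-bispindle and $n\le\Su(H)\le 20n$, or $\Su(H)=\infty$.
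\end{abstract}
\maketitle

\section{Introduction}

Our starting point is the theorem of Bondy \cite{Bondy} that a strongly connected digraph of chromatic number at least $n\ge 2$ contains a subdivision of the directed cycle of length $n$. We find all strongly connected digraphs that can replace the cycle in a statement of this kind, and in doing so settle a conjecture of Cohen, Havet, Lochet and Lopes \cite{CHLL}.

Let us fix the terminology. A {\em digraph} $D=(V_D,E_D)$ has a finite set $V_D$ of vertices and a set $E_D\subset V_D\times V_D$ of {\em arcs}. Loops are forbidden and opposite arcs are allowed. For $X\subset V_D$, the subdigraph induced by $X$ is denoted by $D[X]$, and $D-X:=D[V_D\setminus X]$. Two vertices are {\em adjacent} if an arc joins them in some direction. A coloring is {\em proper} if adjacent vertices get distinct colors, and the {\em chromatic number} $\chi(D)$ is the least number of colors in a proper coloring.

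The words {\em path} and {\em cycle} always mean a directed path and a directed cycle, without repeated vertices. Their {\em length} is the number of arcs. The vertices of a path other than its ends are {\em inner}. For a path or a cycle $P$, we write $P[u,v]$ for its part leading from $u$ to $v$. A digraph is {\em acyclic} if it has no cycles, and {\em strong} if there is a path from each vertex to each other vertex. An {\em oriented cycle} is an arbitrary orientation of an undirected cycle, or a pair of opposite arcs. If it is not directed, then its maximal directed paths are called its {\em blocks}. The oriented cycle with two blocks, of lengths $k$ and $\ell$, is denoted by $C(k,\ell)$.

A {\em $(2+1)$-bispindle}, briefly a {\em bispindle}, consists of two distinct vertices $x,y$ and three distinct internally disjoint paths, two from $x$ to $y$ and one from $y$ to $x$. If these paths have lengths $k_1,k_2$ and $k_3$, respectively, then the bispindle is denoted by $B(k_1,k_2;k_3)$; here $k_1+k_2\ge 3$. We call it {\em $k$-long} if $k_1,k_2,k_3\ge k$. A {\em $3$-spindle} consists of three distinct internally disjoint paths, all from $x$ to $y$.

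A {\em subdivision} of a digraph $H$ is obtained by replacing each arc $(u,v)$ by a path from $u$ to $v$ with new inner vertices. The {\em subdivision number} $\Su(H)$ is the least $c$ such that every strong digraph $D$ with $\chi(D)\ge c$ contains a subdivision of $H$ as a subdigraph. If there is no such $c$, then $\Su(H):=\infty$. A complete digraph on $|V_H|-1$ vertices shows that $\Su(H)\ge|V_H|$, and Bondy's theorem says that equality holds for cycles.

Addario-Berry, Havet and Thomass\'e \cite{AHT} asked for an analog of Bondy's theorem for $C(k,\ell)$, with a bound linear in $k+\ell$. Cohen, Havet, Lochet and Nisse \cite{CHLN} proved that $\Su(C(k,\ell))=O((k+\ell)^4)$, and Kim, Kim, Ma and Park \cite{KKMP} lowered the exponent to $2$. Cohen, Havet, Lochet and Lopes \cite{CHLL} showed that $3$-spindles have infinite subdivision number, and conjectured that
$$\Su\big(B(k_1,k_2;k_3)\big)<\infty\quad\mbox{for all }k_1,k_2,k_3.$$
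Put $k=\max\{k_1,k_2,k_3\}$. They proved the case $k_2=1$, with a bound of the form $k^{O(k)}$. Al-Mniny \cite{Al} proved the case $k_3=1$, with a bound $O(k^2)$. Al Mniny and Ghazal \cite{AG} obtained a linear bound when the host digraph is Hamiltonian. In Theorem~\ref{t:main} we prove the whole conjecture in the form $\Su(B(k_1,k_2;k_3))\le 20k-13$. The order of this bound is optimal, and it is new also in the cases $k_2=1$ and $k_3=1$.

The method takes a parity argument from, and in two other steps resembles, the paper of Banakh, Idzik, Pikhurko, Protasov and Pszczo\l a \cite{BIPPP} on isometric copies of directed trees. They read an orientation against a linear order of the vertices \cite[\S2]{BIPPP}, discard the vertices at which a partial copy of a tree cannot be prolonged \cite[\S4]{BIPPP}, and control directed paths through the parity of the spheres around a root \cite[\S6]{BIPPP}. Spheres do not suit a strong digraph, since one arc can go back across many of them. In Section~\ref{s:layers} we replace them by linearly ordered layers which no arc can skip. Section~\ref{s:cycle} contains two simple facts on ears and chords of a cycle. In Section~\ref{s:main} we discard from a layer the vertices that cannot be prolonged to long paths, show that the rest is organized around cycles, and prove the conjecture. In Section~\ref{s:class} we show that cycles and bispindles are the only non-trivial strong digraphs with finite subdivision number.

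\section{Ordered layers in strong digraphs}\label{s:layers}

Here we reduce the conjecture to digraphs whose vertices carry a convenient linear order. From now until the end of Section~\ref{s:main}, $k\ge 2$ is an integer.

Let $D$ be a digraph and $S\subset V_D$. A sequence $(x_1,\dots,x_m)$ of distinct vertices of $V_D\setminus S$ is {\em anchored at $S$} if each $x_i$ has an in-neighbor in $S\cup\{x_1,\dots,x_{i-1}\}$ and an out-neighbor in $S\cup\{x_{i+1},\dots,x_m\}$. The digraph $D$ is {\em anchored at a vertex} $r$ if the set $V_D\setminus\{r\}$ can be listed as a sequence anchored at $\{r\}$. This is a directed relative of the $st$-numberings of Lempel, Even and Cederbaum \cite{LEC}.

\begin{lemma}\label{l:layer} Let $D$ be a strong digraph and $S$ be a non-empty proper subset of $V_D$ such that $D[S]$ is strong. Let $X$ be the set of terms of a longest sequence anchored at $S$. Then $X$ contains every vertex outside $S$ which is adjacent to a vertex of $S$. Moreover, $X\ne\emptyset$ and $D[S\cup X]$ is strong.
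\end{lemma}

\begin{proof} Let $(x_1,\dots,x_m)$ be the sequence. Suppose that a vertex $v\notin S\cup X$ has an in-neighbor in $S$. Take a shortest path $(v_1,\dots,v_t,w)$ from $v=v_1$ to the set $S\cup X$. Then $(v_1,\dots,v_t,x_1,\dots,x_m)$ is a longer sequence anchored at $S$, which is impossible. If $v\notin S\cup X$ has an out-neighbor in $S$, take a shortest path $(w,v_1,\dots,v_t)$ from $S\cup X$ to $v=v_t$. The sequence $(x_1,\dots,x_m,v_1,\dots,v_t)$ gives the same contradiction.

Some arc leaves $S$, so $X\neq\emptyset$. Starting at any $x_i$ and passing repeatedly to a later out-neighbor, we get a path to $S$ inside $S\cup X$. Earlier in-neighbors give a path from $S$ to $x_i$. Hence $D[S\cup X]$ is strong.
\end{proof}

By $D/S$ we denote the digraph obtained from $D$ by identifying the vertices of $S$ into a single vertex $r$ and deleting loops and repeated arcs. Contractions of strong subdigraphs are used for similar purposes in \cite{KKMP} and \cite{CHLL}.

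\begin{lemma}\label{l:contract} If $D[S]$ is strong and $D/S$ contains a $k$-long bispindle, then so does $D$.
\end{lemma}

\begin{proof} Let $B$ be such a bispindle, with two paths from $x$ to $y$ and one from $y$ to $x$. We may assume that $r\in V_B$. Replace each arc of $B$ incident with $r$ by an arc of $D$ from which it arose.

If $r\notin\{x,y\}$, then one of these arcs enters $S$ and one leaves it, and we link them by a path in $D[S]$. If $r=y$, then two arcs enter $S$, at vertices $a_1,a_2$, and one leaves it, at a vertex $b$. These three vertices need not be distinct. Take a path $P$ from $a_1$ to $b$ in $D[S]$, and a shortest path in $D[S]$ from $a_2$ to a vertex $y'$ of $P$. Inserting these two paths we obtain a bispindle with $y'$ in place of $y$. The case $r=x$ is symmetric. In no case does any of the three paths become shorter.
\end{proof}

\begin{proposition}\label{p:reduce} Let $c\ge1$. Assume that $\chi(D'-\{r\})\le c$ for every digraph $D'$ which is anchored at a vertex $r$ and contains no $k$-long bispindle. Then $\chi(D)\le 2c$ for every strong digraph $D$ which contains no $k$-long bispindle.
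\end{proposition}

\begin{proof} Let $S_0=X_0$ consist of one vertex of $D$. While $S_{i-1}\ne V_D$, apply Lemma~\ref{l:layer} to $S_{i-1}$, denote the resulting set by $X_i$, and put $S_i:=S_{i-1}\cup X_i$. The sets $X_i$ partition $V_D$. All neighbors of $S_i$ lie in $S_{i+1}$, so the ends of any arc belong to the same layer $X_i$ or to consecutive layers.

For $i\ge 1$ the digraph $D[S_i]/S_{i-1}$ is anchored at its contracted vertex, and by Lemma~\ref{l:contract} it has no $k$-long bispindle. Therefore $\chi(D[X_i])\le c$. Use one palette of $c$ colors on all even layers and another on all odd layers.
\end{proof}

\section{Ears and chords of a cycle}\label{s:cycle}

In this section $D$ is a digraph without $k$-long bispindles, and $Z=(z_0,z_1,\dots,z_n)$, where $z_n=z_0$, is a cycle of length $n\ge k$ in $D$. An {\em ear} of $Z$ is a path whose ends lie on $Z$ and whose inner vertices do not. The two ends of an ear are allowed to coincide.

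\begin{lemma}\label{l:ear} If an ear of length at least $k$ leads from $z_i$ to $z_j$, where $k\le i,j\le n$, then $|i-j|\le k-1$.
\end{lemma}

\begin{proof} If $|i-j|\ge k$, then $z_i$ and $z_j$ cut $Z$ into two paths, of lengths $|i-j|\ge k$ and $n-|i-j|\ge\min\{i,j\}\ge k$. Together with the ear they form a $k$-long bispindle.
\end{proof}

The second lemma is a version of the crossing-chord arguments used for Hamiltonian digraphs in \cite{KKMP} and \cite{AG}.

\begin{lemma}\label{l:chord} The set $\{z_k,\dots,z_n\}$ induces a subdigraph of chromatic number at most $3k$.
\end{lemma}

\begin{proof} Split the set into $k$ classes according to the residue of the index modulo $k$. Place the vertices of one class on a circle in the order of $Z$, and draw the arcs between them as straight segments. Suppose that two segments cross. Their four ends cut $Z$ into four paths, each of length at least $k$; for the path containing the arc $(z_0,z_1)$ this holds because all indices are at least $k$. The tails of the two arcs are cyclically consecutive among the four ends. So the ends can be named $u_1,u_2,u_3,u_4$, in the cyclic order of $Z$, in such a way that the arcs are $(u_1,u_3)$ and $(u_2,u_4)$. Now the paths
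$$(u_1,u_3)\cup Z[u_3,u_4],\qquad Z[u_1,u_2]\cup(u_2,u_4),\qquad Z[u_4,u_1]$$
form a $k$-long bispindle, a contradiction. Hence the underlying graph of each class is outerplanar, and therefore $3$-colorable.
\end{proof}

\section{A linear bound for the subdivision number of a bispindle}\label{s:main}

We now estimate the chromatic number of a single layer. In the next three lemmas and in Proposition~\ref{p:layer}, $D$ is a digraph which is anchored at a vertex $r$ and contains no $k$-long bispindle.

Put $X:=V_D\setminus\{r\}$ and list $X$ as a sequence $(x_1,\dots,x_m)$ anchored at $\{r\}$. The arcs $(x_i,x_j)$ of $D$ with $i<j$ form an acyclic digraph. Enlarge it to a maximal acyclic spanning subdigraph $F$ of $D[X]$. Write $u\prec v$ if $F$ contains a path of positive length from $u$ to $v$.

A path of $D$ is called {\em ascending} if $r$ is not an inner vertex of it and all its arcs with both ends in $X$ belong to $F$. Since the sequence is anchored, for each $v\in X$ there are ascending paths from $r$ to $v$ and from $v$ to $r$. Let $\lambda(v)$ and $\rho(v)$, respectively, be the largest lengths of such paths, and put $\lambda(r):=0$. Our first lemma is the usual argument for the Gallai--Hasse--Roy--Vitaver Theorem.

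\begin{lemma}\label{l:levels} If $u\prec v$, then $\lambda(u)<\lambda(v)$ and $\rho(u)>\rho(v)$. Any two adjacent vertices of $X$ are comparable in $\prec$. Consequently, $\lambda$ and $\rho$ are proper colorings of $D[X]$.
\end{lemma}

\begin{proof} As $F$ is acyclic, an ascending path from $r$ to $u$ followed by a path of $F$ from $u$ to $v$ is again an ascending path. This gives $\lambda(u)<\lambda(v)$, and the inequality for $\rho$ is symmetric. An arc $(u,v)$ of $D[X]$ either belongs to $F$, and then $u\prec v$, or closes a cycle with $F$, and then $v\prec u$.
\end{proof}

For every $v\in X$ choose a longest ascending path from $r$ to $v$ and declare its penultimate vertex to be the parent of $v$. The value of $\lambda$ at the parent is $\lambda(v)-1$. We obtain a spanning tree $T$ of $D$, directed away from $r$. If $v$ is a descendant of $u$, then the path $T[u,v]$ from $u$ to $v$ in $T$ is ascending and has length $\lambda(v)-\lambda(u)$.

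For each vertex $a$ with $\lambda(a)=k$, let $U_a$ consist of $a$ and all its descendants in $T$. These sets are pairwise disjoint, and they cover the set
$$M:=\{v\in X:\lambda(v)\ge 2k\mbox{ and }\rho(v)\ge k\}.$$

\begin{lemma}\label{l:branch} Any two adjacent vertices of $M$ belong to the same set $U_a$.
\end{lemma}

\begin{proof} Suppose that $u,v\in M$ are adjacent and belong to different sets $U_a$. By Lemma~\ref{l:levels} we may assume that $u\prec v$. The last common vertex $x$ of $T[r,u]$ and $T[r,v]$ has $\lambda(x)<k$; in particular, $u$ is not on $T[r,v]$. Take a path $Q$ of $F$ from $u$ to $v$, and let $y$ be its first vertex on $T[r,v]$. Then $\lambda(y)>\lambda(u)\ge 2k$ and $\rho(y)\ge\rho(v)\ge k$.

The paths $P_1:=T[x,y]$ and $P_2:=T[x,u]\cup Q[u,y]$ from $x$ to $y$ are internally disjoint, and both have length greater than $k$. Let $P_3$ be a longest ascending path from $y$ to $r$, followed by $T[r,x]$. Its length is at least $\rho(y)\ge k$. At the inner vertices of $P_1$ and $P_2$ the function $\lambda$ takes values strictly between $\lambda(x)$ and $\lambda(y)$. At the inner vertices of $P_3$ its values are greater than $\lambda(y)$ or smaller than $\lambda(x)$. So $P_1\cup P_2\cup P_3$ is a $k$-long bispindle, a contradiction.
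\end{proof}

The next lemma is the main step. We find a cycle which passes close to every vertex of $U_a$. After deleting this cycle we enlarge the acyclic digraph once more, and this second enlargement keeps the number of colors linear.

\begin{lemma}\label{l:main} For each vertex $a$ with $\lambda(a)=k$ we have $\chi(D[M\cap U_a])\le 7k-5$.
\end{lemma}

\begin{proof} Choose $b\in U_a$ with the largest value of $\lambda$. The path $T[r,b]$ followed by an ascending path from $b$ to $r$ is a cycle $Z=(z_0,\dots,z_n)$ with $z_0=z_n=r$ and $n>\lambda(b)\ge k$. For $i\le\lambda(b)$ we have $\lambda(z_i)=i$. For $\lambda(b)<i<n$ we have $\lambda(z_i)>\lambda(b)$, so $z_i\notin U_a$. Thus $U_a\cap V_Z=\{z_k,\dots,z_{\lambda(b)}\}$, and by Lemma~\ref{l:chord} the set $M\cap U_a\cap V_Z$ can be properly colored with $3k$ colors. It remains to color the set
$$N:=(M\cap U_a)\setminus V_Z$$
with $4k-5$ colors.

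For $v\in N$ let $z_{i(v)}$ be the last vertex of $T[r,v]$ lying on $Z$, and put $L_v:=T[z_{i(v)},v]$. Since $T[r,v]$ passes through $a=z_k$, the vertex $z_{i(v)}$ belongs to $U_a$. Hence $k\le i(v)\le\lambda(b)$, and $L_v$ has length $\lambda(v)-i(v)$. We claim that
\begin{equation}\label{e:leg}
1\le\lambda(v)-i(v)\le k-1\quad\mbox{for all }v\in N.
\end{equation}
The first inequality holds because $v\notin V_Z$. For the second, prolong $L_v$ by an ascending path from $v$ to $r$, stopped at its first vertex $z_j$ on $Z$, where $1\le j\le n$. This is an ear of $Z$. Either $j=n$ or $\lambda(z_j)>\lambda(v)$. As $\lambda(z_i)=i$ for all $i\le\lambda(v)\le\lambda(b)<n$, in both cases $j>\lambda(v)$. If $\lambda(v)-i(v)\ge k$, then the ear has length greater than $k$ and $j-i(v)>k$, contrary to Lemma~\ref{l:ear}. This proves (\ref{e:leg}).

Start with the acyclic digraph $F[X\setminus V_Z]$ and add to it arcs of $D[N]$, one at a time, as long as this can be done without creating a cycle. Denote the result by $F'$. Any two adjacent vertices of $N$ are joined, in one of the two directions, by a path of $F'$. Therefore, if $\mu(v)$ denotes the largest length of a path of $F'$ starting at $v$, then $\mu$ is a proper coloring of $D[N]$. It uses at most $k-2$ colors on the set $N_0:=\{v\in N:\mu(v)\le k-3\}$.

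Now let $u,v\in N\setminus N_0$ be adjacent. We shall show that
\begin{equation}\label{e:close}
|\lambda(u)-\lambda(v)|\le 3k-4.
\end{equation}
We may assume that $F'$ contains a path $Q$ from $u$ to $v$. Let $R$ be a longest path of $F'$ starting at $v$, and let $w$ be its last vertex. The length of $R$ is at least $k-2$. Each arc of $R$ either belongs to $F$, and so increases $\lambda$, or ends in $N\subset M$. Hence $\lambda(w)\ge 2k$.

Consider the first arc of an ascending path from $w$ to $r$. It does not belong to $F'$, because $w$ has no out-neighbors in $F'$. So it has the form $(w,z_j)$ with $1\le j\le n$. Either $j=n$ or $\lambda(z_j)>2k$, and in both cases $j>k$.

The paths $L_u$ and $L_v$ with their first vertices removed lie in $F'$. A walk in the acyclic digraph $F'$ cannot repeat a vertex. Consequently,
$$L_v\cup R\cup(w,z_j)\qquad\mbox{and}\qquad L_u\cup Q\cup R\cup(w,z_j)$$
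are ears of $Z$. They have length at least $k$, start at $z_{i(v)}$ and $z_{i(u)}$, respectively, and end at the same vertex $z_j$. By Lemma~\ref{l:ear}, both $i(u)$ and $i(v)$ differ from $j$ by at most $k-1$. Together with (\ref{e:leg}), this gives $|\lambda(u)-\lambda(v)|\le(2k-2)+(k-2)$, which is (\ref{e:close}).

By Lemma~\ref{l:levels}, also $\lambda(u)\ne\lambda(v)$. So the residue of $\lambda$ modulo $3k-3$ is a proper coloring of $D[N\setminus N_0]$, and $\chi(D[N])\le(k-2)+(3k-3)=4k-5$.
\end{proof}

\begin{proposition}\label{p:layer} $\chi(D-\{r\})\le 10k-7$.
\end{proposition}

\begin{proof} By Lemma~\ref{l:levels}, the vertices of $X$ with $\lambda<2k$ can be properly colored with $2k-1$ colors, and those with $\rho<k$ with $k-1$ further colors. The remaining vertices form the set $M$. By Lemmas~\ref{l:branch} and \ref{l:main}, $\chi(D[M])\le 7k-5$.
\end{proof}

We can now prove the conjecture of Cohen, Havet, Lochet and Lopes.

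\begin{theorem}\label{t:main} For $k\ge2$, every strong digraph $D$ with $\chi(D)\ge 20k-13$ contains a $k$-long bispindle. Consequently, for every bispindle $B(k_1,k_2;k_3)$,
$$k_1+k_2+k_3-1\le\Su\big(B(k_1,k_2;k_3)\big)\le 20\max\{k_1,k_2,k_3\}-13.$$
\end{theorem}

\begin{proof} By Propositions~\ref{p:reduce} and \ref{p:layer}, a strong digraph without $k$-long bispindles has chromatic number at most $20k-14$. For $k=\max\{k_1,k_2,k_3\}\ge 2$, any $k$-long bispindle is a subdivision of $B(k_1,k_2;k_3)$. The lower bound is the number of vertices of $B(k_1,k_2;k_3)$.
\end{proof}

Deleting the returning path of the bispindle, we obtain a linear bound for cycles with two blocks.

\begin{corollary}\label{c:two} If $k\ge \ell\ge 1$ and $k\ge2$, then $\Su(C(k,\ell))\le 20k-13$.\qed
\end{corollary}

\begin{remark} Corollary~\ref{c:two} improves the order of the quadratic bound of \cite{KKMP}. Sharp results on cycles with two blocks appear in a recent preprint of Zheng, Lu, Wang and Chen \cite{ZLWC}. The version cited here solves the problem exactly for Hamiltonian digraphs, and we claim no priority for this corollary over other versions of that preprint.
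\end{remark}

\begin{question} What is the smallest constant $C$ such that $\Su(B)\le(C+o(1))|V_B|$ for all bispindles $B$? Theorem~\ref{t:main} gives $1\le C\le 20$. Is $C=1$?
\end{question}

\section{Strong digraphs with finite subdivision number}\label{s:class}

Our last aim is to show that no further strong digraph can be added to the theorem of Bondy and Theorem~\ref{t:main}. We use two known constructions. The first is due to Cohen, Havet, Lochet and Nisse \cite{CHLN}, and the second to Cohen, Havet, Lochet and Lopes \cite{CHLL}.

\begin{proposition}\label{p:known}
\begin{enumerate}
\item For any positive integers $b,c$ there is an acyclic digraph $G$ with $\chi(G)\ge c$ in which every oriented cycle has more than $b$ blocks.
\item There are strong digraphs of arbitrarily large chromatic number which contain no $3$-spindle.\qed
\end{enumerate}
\end{proposition}

In the next two lemmas $H$ is a strong digraph with $|V_H|\ge 2$ and $\Su(H)<\infty$, and $G$ is given by Proposition~\ref{p:known}(1) for $b=|V_H|$ and $c=\Su(H)$. We identify the vertices of $H$ with the corresponding vertices of any subdivision of $H$.

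\begin{lemma}\label{l:apex} There is a vertex $v$ of $H$ such that $H-\{v\}$ contains no oriented cycle.
\end{lemma}

\begin{proof} Add to $G$ a new vertex $r$, with arcs to and from all vertices of $G$. The resulting digraph is strong, so it contains a subdivision $H'$ of $H$. If $r\in V_H$, put $v:=r$. If $r$ is an inner vertex of the path replacing an arc of $H$, let $v$ be an end of this arc. If $r\notin V_{H'}$, choose $v$ arbitrarily. In every case $G$ contains a subdivision of $H-\{v\}$. An oriented cycle of $H-\{v\}$ would thus give an oriented cycle of $G$ which is directed or has at most $|V_H|$ blocks. This is impossible.
\end{proof}

\begin{lemma}\label{l:cubic} Every vertex of $H$ is incident with at most three arcs.
\end{lemma}

\begin{proof} Let $V_G=\{g_1,\dots,g_m\}$. Form a digraph $D$ by adding to $G$ a path $(t_1,\dots,t_m,s)$ on new vertices, together with the arcs $(s,g_i)$ and $(g_i,t_i)$ for all $i\le m$. The digraph $D$ is strong, so it contains a subdivision $H'$ of $H$. Deleting the arc $e:=(t_m,s)$ makes $D$ acyclic. Since $H'$ is strong, each of its arcs lies on a cycle of $H'$, and this cycle passes through $e$. Therefore, for every $v\in V_H\cap V_G$ the following holds.
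\begin{itemize}
\item[$(*)$] Each arc of $H'$ entering $v$ is the last arc of a path from $s$ to $v$ in $H'-e$. Each arc of $H'$ leaving $v$ is the first arc of a path from $v$ to $t_m$ in $H'-e$.
\end{itemize}

Suppose first that a vertex $v$ of $H$ has in-degree at least $3$. The new vertices of $D$ have in-degree at most $2$, so $v\in V_G$. By $(*)$, the digraph $H'-e$ contains three paths from $s$ to $v$ with distinct last arcs. All their vertices except $s$ lie in $G$, since in $D-e$ no path leads from a vertex $t_i$ to $G$. If two of them had a common inner vertex, then their parts from the last such vertex to $v$ would form an oriented cycle with two blocks in $G$. So the three paths form a $3$-spindle in $H'$. Its ends have degree at least $3$ and hence are vertices of $H$. It follows that $H$, and every subdivision of $H$, contains a $3$-spindle. This contradicts Proposition~\ref{p:known}(2). Thus all in-degrees of $H$ are at most $2$. Reversing all arcs does not change the subdivision number, so the same is true for the out-degrees.

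It remains to exclude a vertex $v$ whose in-degree and out-degree both equal $2$. Such a vertex lies in $G$, because $s$ has in-degree $1$ and each $t_i$ has out-degree $1$. Take any arc of $H'$ entering $v$ and any arc of $H'$ leaving $v$. The two paths provided by $(*)$ meet only at $v$, since $D-e$ is acyclic. Together with $e$ they form a cycle through both arcs. Hence in $H$, and so in every subdivision of $H$, any arc entering $v$ and any arc leaving $v$ lie on a common cycle.

For $N\ge\max\{3,\Su(H)\}$ consider the tournament on $\{1,\dots,N\}$ with the arcs $(i,i+1)$ for $i<N$ and $(j,i)$ for $j\ge i+2$. It is strong and has chromatic number $N$, so it contains a subdivision of $H$. In this subdivision $v$ has two in-neighbors, one of which must be some $p>v$, and two out-neighbors, one of which must be some $q<v$. A cycle through $(p,v)$ and $(v,q)$ contains a path from $q$ to $p$ avoiding $v$. But an arc of the tournament increases the label by at most $1$, so there is no such path.
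\end{proof}

\begin{theorem}\label{t:class} Let $H$ be a strong digraph with $n\ge2$ vertices. If $H$ is a cycle or a $(2+1)$-bispindle, then $n\le\Su(H)\le 20n$. Otherwise $\Su(H)=\infty$.
\end{theorem}

\begin{proof} The first assertion follows from Bondy's theorem and Theorem~\ref{t:main}. Conversely, assume that $\Su(H)<\infty$, and take the vertex $v$ given by Lemma~\ref{l:apex}. The digraph $H-\{v\}$ is an oriented forest, so it has at most $n-2$ arcs. By Lemma~\ref{l:cubic}, $|E_H|\le n+1$.

Every strong digraph with at least two vertices can be built from a cycle by successively attaching directed ears, and each ear increases the difference between the numbers of arcs and vertices by $1$. So $H$ is a cycle, or a cycle with one ear. In the latter case the ends of the ear are distinct by Lemma~\ref{l:cubic}, and $H$ is a bispindle.
\end{proof}

\begin{question} Is $\Su(H)=O(|V_H|)$ for all digraphs $H$ with $\Su(H)<\infty$, including those which are not strong?
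\end{question}

\end{document}
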